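\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\pff}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\vf}{\varphi}

\begin{document}

\title{Birational Pfister neighbours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, over a field of characteristic two, any two neighbours of equal dimension of an anisotropic Pfister form define birational quadrics. In this characteristic, this settles the quadratic Zariski problem and Totaro's ruledness conjecture for all Pfister neighbours. We prove corresponding statements for half-neighbours and for neighbours of multiples of Pfister forms.

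\medskip\noindent
\emph{Mathematics Subject Classification (MSC 2020):} 11E04, 11E81, 14E05.
\end{abstract}

\maketitle

\section{Introduction}

An anisotropic quadratic form determines a projective quadric, and the function fields of these quadrics are among the main tools of quadratic form theory. Much is known about when two quadrics are stably birational, but far less about when they are birational. The quadratic Zariski problem asks whether stably birational anisotropic quadrics of equal dimension are always birational (see \cite{Ohm} and \cite[(7.1)]{Scully}). A related conjecture of Totaro predicts that an anisotropic quadric is ruled whenever its first Witt index exceeds $1$ (see \cite[(3.1)]{Totaro07} and \cite[(6.1)]{Totaro08}).

The basic examples for both questions are Pfister neighbours. All neighbours of a given Pfister form are stably birational, so one asks whether their function fields depend only on their dimension. Following work of Knebusch \cite{Knebusch1}, this was shown by Ahmad and Ohm \cite{AhmadOhm} for the so-called special neighbours, which are built from a Pfister form of half the dimension and one of its subforms. Roussey \cite{Roussey} and Totaro \cite{Totaro09} treated further cases in characteristic different from two. They also considered the half-neighbours of \cite{Knebusch2}, and \cite{Totaro09} includes results on neighbours of multiples of Pfister forms. To our knowledge, the question has not been answered in full for any of these three classes of forms, in any characteristic.

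In characteristic two, Totaro \cite{Totaro08} solved both problems for totally singular forms. For other forms he gave a sufficient condition for ruledness and verified his conjecture up to dimension $6$. In this article we settle the question for all three classes in characteristic two, with no restriction on the dimension. We show that the function field of a neighbour of an anisotropic $(n+1)$-fold Pfister form is purely transcendental over the function field of any neighbour of dimension $2^n+1$ (Theorem~\ref{thm:neighbours}). Here the neighbours may be singular. Consequently, the quadratic Zariski problem has a positive answer as soon as one of the two forms is a Pfister neighbour, and Totaro's conjecture holds for Pfister neighbours (Corollary~\ref{cor:zariski}). Neighbours of Pfister multiples are treated in Theorem~\ref{thm:multiples} and half-neighbours in Theorem~\ref{thm:half}.

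Our starting point is an idea from the proof by Becher and Dolphin \cite{BD} of the Pfister Factor Conjecture in characteristic two. They control a quadratic Pfister form through a bilinear Pfister factor of half its dimension, which they detect by passing to the function field of that factor and comparing dimensions. Their factor is the Pfister invariant of \cite{Dolphin}, behind which lies a commutative algebra (see \cite{MN}). We apply such a factor to the quadric. It gives a purely inseparable field that acts \emph{linearly} on the quadratic space by similitudes. The orbits of this action fibre the quadric into linear spaces, and every neighbour inherits the fibration, over the same base. Rulings by linear spaces were also used in \cite{Totaro08} for totally singular forms, where they are canonical. Ours depend on the choice of the factor, and for half-neighbours we use the argument of \cite{BD} to adapt this choice to a given subform.

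The birational maps previously constructed for Pfister neighbours rest on Pfister's rational multiplication. The linear action used here has no counterpart in characteristic different from two (see Example~\ref{ex:hurwitz}), and we make no claim about that case. The two problems also remain open for general quadratic forms in characteristic two.

\section{Quadratic forms and their function fields}

In this section we fix notation and state the results that we take from the literature. Undefined terms are as in \cite{EKM}. Except in Example~\ref{ex:hurwitz}, $F$ denotes a field of characteristic two. For an $F$-vector space $V$ and a field extension $K/F$ we write $V_K=V\otimes_FK$.

Let $(V,q)$ be a quadratic form over $F$, with polar form $b_q$. It is \emph{nonsingular} if $b_q$ is nondegenerate and \emph{totally singular} if $b_q=0$. A subspace on which $q$ vanishes is \emph{totally isotropic}. By a \emph{subform} of $q$ we mean the restriction of $q$ to an arbitrary subspace of $V$, not necessarily an orthogonal summand. Witt's Extension Theorem \cite[(8.3)]{EKM} states that an isometry between subforms of two isometric nonsingular forms extends to an isometry of these forms. In particular, nonsingular orthogonal summands of nonsingular forms can be cancelled.

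For $a_1,\dots,a_n\in F^\times$ we denote by $\pff{a_1,\dots,a_n}$ the \emph{bilinear Pfister form} $\qf{1,a_1}\otimes\dots\otimes\qf{1,a_n}$. An \emph{$(n+1)$-fold quadratic Pfister form} is a form isometric to $\pff{a_1,\dots,a_n}\otimes[1,c]$, where $c\in F$ and $[1,c]$ is the form $x^2+xy+cy^2$. An isotropic quadratic Pfister form is hyperbolic \cite[(9.10)]{EKM}. A \emph{neighbour} of a quadratic Pfister form $\pi$ is a form similar to a subform of $\pi$ of dimension greater than $\frac12\dim(\pi)$. If $q\simeq\beta\otimes\rho$ for a symmetric bilinear form $\beta$ and a quadratic form $\rho$, then we say that each of $\beta$ and $\rho$ \emph{factors} $q$.

Let $q$ be anisotropic with $\dim(q)\geq 2$. Then the polynomial $q$ is irreducible, so it defines an integral closed subscheme $X_q$ of $\PP(V)$. Its function field is denoted by $F(q)$. Two such quadrics are \emph{birational} if their function fields are $F$-isomorphic, and $X_q$ is \emph{ruled} if $F(q)=K(t)$ for a subfield $K$ containing $F$ and an element $t$ transcendental over $K$. The \emph{first Witt index} $i_1(q)$ is the largest dimension of a totally isotropic subspace of $q_{F(q)}$. For an anisotropic bilinear form $\vf$ of dimension at least $2$, we write $F(\vf)$ for the function field of the quadratic form $x\mapsto\vf(x,x)$.

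\begin{lemma}\label{lem:separable}
Let $q$ be an anisotropic quadratic form over $F$ which is not totally singular, and let $E/F$ be a finite purely inseparable extension. Then $E_K$ is a field for every intermediate field $K$ of $F(q)/F$.
\end{lemma}
\begin{proof}
Choose a basis $v_1,\dots,v_m$ with $b_q(v_1,v_2)=1$. The polynomial $q(x_1v_1+v_2+\sum_{i\geq3}x_iv_i)$ is quadratic in $x_1$ with a nonzero linear term. Hence $F(q)$ is a separable quadratic extension of $F(x_3,\dots,x_m)$. It is therefore linearly disjoint from $E$ over $F$, and so are its subfields containing $F$.
\end{proof}

\begin{prop}\label{prop:subform}
Let $\pi$ be an anisotropic quadratic Pfister form and $\psi$ an anisotropic quadratic form over $F$ with $\dim(\psi)\geq2$. If $\pi_{F(\psi)}$ is isotropic, then $\psi$ is similar to a subform of $\pi$.
\end{prop}
\begin{proof}
As $\pi_{F(\psi)}$ is hyperbolic, this follows from \cite[(22.5)]{EKM}.
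\end{proof}

\begin{prop}\label{prop:separation}
Let $\psi$ and $\psi'$ be anisotropic quadratic forms over $F$ such that $0<\dim(\psi')\leq 2^n<\dim(\psi)$ for an integer $n$. Then $\psi'_{F(\psi)}$ is anisotropic.
\end{prop}
\begin{proof}
See \cite[(1.1)]{HL}.
\end{proof}

\begin{prop}\label{prop:kernel}
Let $q$ be an anisotropic nonsingular quadratic form and $\vf$ an anisotropic bilinear Pfister form over $F$ with $\dim(\vf)\geq2$. If $q_{F(\vf)}$ is hyperbolic, then $\vf$ factors $q$.
\end{prop}
\begin{proof}
See \cite[(5.2)]{HL}.
\end{proof}

\section{Bilinear Pfister factors}

We now interpret a bilinear Pfister factor as the action of a field. Let $\vf=\pff{a_1,\dots,a_n}$ be anisotropic. Then $a_1,\dots,a_n$ are $2$-independent, so
$$E=F(\sqrt{a_1},\dots,\sqrt{a_n})$$
is a purely inseparable extension of $F$ of degree $2^n$. We call it the field \emph{attached to $\vf$}. It has the $F$-basis $e_I=\prod_{i\in I}\sqrt{a_i}$, where $I\subseteq\{1,\dots,n\}$. Let $\lambda:E\to F$ be the $F$-linear map with $\lambda(1)=1$ and $\lambda(e_I)=0$ for $I\neq\emptyset$. Then $\vf$ is isometric to the bilinear form $(x,y)\mapsto\lambda(xy)$ on $E$. For every field extension $K/F$ and every $e\in E_K$ we have $e^2\in K$.

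Given a quadratic form $(W,\rho)$ over $F$, we thus identify $\vf\otimes\rho$ with the form $q$ on $V=E\otimes_FW$ given by
\begin{equation}\label{eq:tensor}
q\Big(\sum_i x_i\otimes w_i\Big)=\sum_i x_i^2\rho(w_i)+\sum_{i<j}\lambda(x_ix_j)\,b_\rho(w_i,w_j)\,.
\end{equation}

\begin{prop}\label{prop:action}
With this notation, for every field extension $K/F$ we have
$$q(ev)=e^2q(v)\quad\text{ for all } e\in E_K \text{ and } v\in V_K\,.$$
\end{prop}
\begin{proof}
Formula \eqref{eq:tensor} remains valid for $x_i\in E_K$, with $\lambda$ extended $K$-linearly. As $e^2\in K$, we have $\lambda(e^2x_ix_j)=e^2\lambda(x_ix_j)$. Hence replacing each $x_i$ by $ex_i$ multiplies every term by $e^2$.
\end{proof}

By an \emph{$E$-form} we mean a quadratic form $(V,q)$ over $F$ together with an $E$-vector space structure on $V$, extending the one over $F$, such that $q(ev)=e^2q(v)$ for all $e\in E$ and $v\in V$. The next two statements are needed only for half-neighbours.

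\begin{lemma}\label{lem:unique}
If two nonsingular $E$-forms are isometric over $F$, then there is an $E$-linear isometry between them.
\end{lemma}
\begin{proof}
Let $(V,q)$ be an $E$-form and $b=b_q$. For $e\in E^\times$ we have $b(ev,ew)=e^2b(v,w)$, and replacing $w$ by $e^{-1}w$ gives $b(ev,w)=b(v,ew)$. Hence the orthogonal complement of an $E$-subspace is an $E$-subspace. Moreover, $b$ vanishes on $Ev\times Ev$ for all $v\in V$, because $e\mapsto q(ev)$ is additive. Thus
\begin{equation}\label{eq:plane}
q(ev+fw)=e^2q(v)+f^2q(w)+b(efv,w)\quad\text{ for } e,f\in E \text{ and } v,w\in V.
\end{equation}

Now let $(V,q)$ and $(V',q')$ be isometric nonsingular $E$-forms with $V\neq0$. Choose nonzero vectors $v\in V$ and $v'\in V'$ with $q(v)=q'(v')$. By Witt's Extension Theorem, the isometry $Ev\to Ev'$, $ev\mapsto ev'$, extends to an $F$-linear isometry $h:V\to V'$. Choose $w\in V$ with $b(v,w)\neq0$ and set $w'=h(w)$. Then $w\notin Ev$ and $w'\notin Ev'$. By \eqref{eq:plane}, the map $ev+fw\mapsto ev'+fw'$ is an $E$-linear isometry from $P=Ev+Ew$ onto $P'=Ev'+Ew'$.

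The restriction of $q$ to $P$ is nonsingular. Indeed, if $f\neq0$ then $b(ev+fw,f^{-1}v)=b(v,w)\neq0$, and if $e\neq0$ then $b(ev,e^{-1}w)\neq0$. Hence the orthogonal complements of $P$ and $P'$ are nonsingular $E$-forms, and they are isometric by cancellation. We conclude by induction on the dimension.
\end{proof}

The following proof uses the function field argument of \cite[(7.1)]{BD}.

\begin{prop}\label{prop:enlarge}
Let $\pi$ be an anisotropic form similar to a quadratic Pfister form. If $\pff{a_1,\dots,a_k}$ factors $\pi$, then $\pi\simeq\pff{a_1,\dots,a_n}\otimes\rho$ for some $n\geq k$, some $a_{k+1},\dots,a_n\in F^\times$ and a nonsingular $2$-dimensional form $\rho$.
\end{prop}
\begin{proof}
Write $\pi\simeq\pff{a_1,\dots,a_k}\otimes\rho$. Then $\rho$ is nonsingular, so its dimension is even. If $\dim(\rho)=2$, then we are done. Otherwise there are linearly independent vectors $w,w'$ with $b_\rho(w,w')=0$. Set $a_{k+1}=\rho(w')/\rho(w)$ and $\vf'=\pff{a_1,\dots,a_{k+1}}$. By \eqref{eq:tensor}, the quadratic form $x\mapsto\vf'(x,x)$ is similar to a subform of $\pi$. Hence $\vf'$ is anisotropic and $\pi_{F(\vf')}$ is isotropic, and therefore hyperbolic. By Proposition~\ref{prop:kernel}, $\vf'$ factors $\pi$. This step doubles the dimension of the bilinear factor, so the result follows by repeating it.
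\end{proof}

\section{Spreads on quadrics}

In this section we show how a fibration of a quadric into linear spaces passes to its subquadrics. We borrow the word `spread' from finite geometry, where partitions of quadrics into linear spaces are classical (see \cite{Dye}).

Let $(V,q)$ be an anisotropic quadratic form over $F$ with $\dim(q)\geq2$. For a subspace $U\subseteq V$ of dimension at least $2$, we write $X_U$ for the quadric of $q|_U$ and $\xi_U$ for its generic point. Let $\Omega$ be a nonempty open subscheme of $X_V$ and let $s:\Omega\to\Gr_d(V)$ be a morphism to the Grassmannian of $d$-dimensional subspaces of $V$. For a field extension $K/F$, we call a nonzero vector $v\in V_K$ \emph{admissible} if it defines a $K$-point of $\Omega$. In this case $s(v)$ denotes the corresponding subspace of $V_K$. We call $s$ a \emph{spread of rank $d$ on $q$} if the following hold for every $K/F$ and every admissible $v\in V_K$.
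\begin{enumerate}[(S1)]
\item The subspace $s(v)$ is totally isotropic and contains $v$.
\item For every admissible $w\in s(v)$ we have $s(w)=s(v)$.
\end{enumerate}

Fix a spread $s$, and let $U\subseteq V$ be a subspace such that $X_U$ meets $\Omega$. Then $\xi_U\in\Omega$. We denote by $z_U$ the point $s(\xi_U)$ of the scheme $\Gr_d(V)$, by $K_U$ its residue field and by $S_U\subseteq V_{K_U}$ the subspace that it defines. Thus $K_U$ is a subfield of $L=F(X_U)$, and $s(x)=(S_U)_L$ for any vector $x\in U_L$ representing the canonical $L$-point of $X_U$. In particular, $S_U$ is totally isotropic. Moreover, for every field extension $K/K_U$ we have
\begin{equation}\label{eq:constant}
s(w)=(S_U)_K\quad\text{ for all admissible } w\in (S_U)_K\,.
\end{equation}
To see this, apply (S2) to $x$ and $w$ over a common extension of $K$ and $L$ over $K_U$. We say that $s$ is \emph{complete along $U$} if $X_U$ meets $\Omega$ and every nonzero vector of $S_U$ is admissible.

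\begin{prop}\label{prop:fibre}
Assume that $X_U$ meets $\Omega$. Then $S_U\cap U_{K_U}\neq0$, and $F(X_U)$ is $K_U$-isomorphic to the function field of the projective space $\PP(S_U\cap U_{K_U})$ over $K_U$.
\end{prop}
\begin{proof}
Write $K=K_U$ and $S=S_U$, and let $L$ and $x$ be as above. By (S1) we have $x\in S_L\cap U_L=(S\cap U_K)_L$, so $S\cap U_K\neq0$. Let $P=\PP(S\cap U_K)$ and $M=K(P)$, and let $y\in (S\cap U_K)_M$ represent the canonical $M$-point of $P$.

As $S$ is totally isotropic, there is a natural $F$-morphism $P\to X_U$. The vector $x$ defines an $L$-point of $P$ lying over $\xi_U$. Hence this morphism is dominant, and it induces an $F$-embedding $\iota:L\to M$ such that $\iota(x)$ is a scalar multiple of $y$. In particular, $y$ is admissible, and $s(y)$ is obtained from $S$ by extending scalars along $\iota|_K$. On the other hand, by \eqref{eq:constant}, $s(y)$ is obtained from $S$ by extending scalars along the inclusion $K\subseteq M$. These two embeddings of the residue field $K$ of $z_U$ thus define the same $M$-point of $\Gr_d(V)$, so they coincide. That is, $\iota$ is $K$-linear.

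The field $M$ is generated over $K$ by the ratios of the coordinates of $y$ in an $F$-basis of $U$. These lie in $\iota(L)$. Hence $\iota$ is an isomorphism.
\end{proof}

\begin{lemma}\label{lem:closure}
Assume that $s$ is complete along $U$. Let $U'\subseteq V$ be a subspace with $S_U\cap U'_{K_U}\neq0$. Then $\dim(U')\geq2$, the quadric $X_{U'}$ meets $\Omega$, and $z_U$ lies in the closure of $z_{U'}$.
\end{lemma}
\begin{proof}
Let $w$ be a nonzero vector of $S_U\cap U'_{K_U}$. As $q(w)=0$ and $q$ is anisotropic over $F$, we have $\dim(U')\geq2$. By completeness, $w$ is admissible, so its underlying point $\eta$ lies in $X_{U'}\cap\Omega$. By \eqref{eq:constant} we have $s(\eta)=z_U$. Since $\eta$ lies in the closure of $\xi_{U'}$, the statement follows from the continuity of $s$.
\end{proof}

\begin{cor}\label{cor:subquadric}
Assume that $s$ is complete along $U$, and let $k$ be the dimension of $S_U\cap U_{K_U}$. Then for every subspace $U'\subseteq U$ of codimension $j<k$, the field $F(X_{U'})$ is $F$-isomorphic to a rational function field in $k-1-j$ variables over $K_U$.
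\end{cor}
\begin{proof}
As $j<k$, we have $S_U\cap U'_{K_U}\neq0$. By Lemma~\ref{lem:closure}, $z_U$ lies in the closure of $z_{U'}$. Conversely, $z_{U'}$ lies in the closure of $z_U$, because $X_{U'}\subseteq X_U$. Hence $z_{U'}=z_U$ and $K_{U'}=K_U$. By Proposition~\ref{prop:fibre}, both $F(X_U)$ and $F(X_{U'})$ are purely transcendental over $K_U$, and the former has transcendence degree $k-1$. It remains to note that $\dim(X_{U'})=\dim(X_U)-j$.
\end{proof}

\section{Multiples of Pfister forms}

We now construct spreads, first from a bilinear and then from a quadratic Pfister factor.

\begin{prop}\label{prop:bilinearspread}
Let $\vf$ be a bilinear Pfister form and $(W,\rho)$ a quadratic form over $F$ such that $q=\vf\otimes\rho$ is anisotropic and not totally singular. Let $E$ be the field attached to $\vf$ and $V=E\otimes_FW$. Then the rule $s(v)=E_Kv$, for $v\in V_K$, defines a spread of rank $\dim(\vf)$ on $q$. It is complete along every subspace $U\subseteq V$ for which $q|_U$ is not totally singular.
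\end{prop}
\begin{proof}
Let $\Omega\subseteq X_V$ be the open locus where the linear map $E_K\to V_K$, $e\mapsto ev$, is injective. Over $\Omega$, the images of these maps form a subbundle of rank $[E:F]=\dim(\vf)$ of the trivial bundle with fibre $V$. This defines the morphism $s$. Condition (S1) follows from Proposition~\ref{prop:action}. If $w\in E_Kv$ is admissible, then $E_Kw\subseteq E_Kv$ and both spaces have the same dimension, which gives (S2).

If $E_K$ is a field, then every nonzero isotropic vector of $V_K$ is admissible. By Lemma~\ref{lem:separable}, this applies to $K=F(X_U)$ whenever $q|_U$ is not totally singular. Hence $X_U$ meets $\Omega$, and in particular $\Omega$ is nonempty. It then also applies to $K=K_U$, so $s$ is complete along $U$.
\end{proof}

For a multiple of a quadratic Pfister form $\pi$, the previous statement only yields a spread of rank $\frac12\dim(\pi)$. We double the rank by means of a family of $E$-linear similitudes of $\pi$.

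\begin{prop}\label{prop:quadraticspread}
Let $\pi$ be a quadratic Pfister form and $\beta$ a symmetric bilinear form over $F$ with $\dim(\beta)\geq2$, such that $(V,q)=\beta\otimes\pi$ is anisotropic. Then $q$ has a spread of rank $\dim(\pi)$ which is complete along $V$.
\end{prop}
\begin{proof}
As $\beta$ is anisotropic, we may write $\beta=\qf{c_1,\dots,c_m}$. Write also $\pi=\vf\otimes\rho$ for a bilinear Pfister form $\vf$ and a nonsingular $2$-dimensional form $(W,\rho)$. If $m=2$, then $q$ is factored by the bilinear Pfister form $\vf\otimes\qf{1,c_1c_2}$, which has dimension $\dim(\pi)$, and Proposition~\ref{prop:bilinearspread} applies. Assume now that $m\geq3$.

Let $E$ be the field attached to $\vf$ and $Y=E\otimes_FW$ the space of $\pi$. Let $B$ be the alternating $E$-bilinear form on $Y$ extending $b_\rho$. By \eqref{eq:tensor} we have $b_\pi=\lambda\circ B$. We identify $V$ with $Y^m$, so that $q(v_1,\dots,v_m)=\sum_ic_i\pi(v_i)$. Let $\Omega\subseteq X_V$ be the open locus where $\pi(v_1)\neq0$ and $B(v_1,v_i)^2\neq0$ for all $i\geq2$. We will see below that it is nonempty.

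Let $K/F$ be a field extension and let $v=(v_1,\dots,v_m)\in V_K$ be admissible. For $i\geq2$, the element $B(v_1,v_i)$ is invertible in $E_K$, so $(v_1,v_i)$ is an $E_K$-basis of $Y_K$. Set $\mu_i=\pi(v_i)/\pi(v_1)$, and let $M_i$ be the $E_K$-linear endomorphism of $Y_K$ with
$$M_iv_1=v_i\quad\text{ and }\quad M_iv_i=\mu_iv_1\,.$$
Then $M_i^2=\mu_i\cdot\mathrm{id}$. Let $w=ev_1+fv_i$ with $e,f\in E_K$. Using Proposition~\ref{prop:action} we obtain
\begin{align}
\pi(M_iw)&=e^2\pi(v_i)+f^2\mu_i^2\pi(v_1)+\mu_i\lambda\big(efB(v_1,v_i)\big)=\mu_i\pi(w)\,,\label{eq:sim}\\
B(w,M_iw)&=(e^2+\mu_if^2)\,B(v_1,v_i)\,.\label{eq:det}
\end{align}
We set
$$s(v)=\{(w,M_2w,\dots,M_mw)\mid w\in Y_K\}\,.$$
The formula
$$M_iw=B(v_1,v_i)^{-1}\big(B(w,v_i)\,v_i+\mu_iB(v_1,w)\,v_1\big)$$
shows that $M_i$ is unchanged when $v$ is scaled and depends regularly on the point of $\Omega$. Hence $s$ is a morphism. The space $s(v)$ contains $v$. It is totally isotropic by \eqref{eq:sim}, because $c_1+\sum_{i\geq2}c_i\mu_i=q(v)/\pi(v_1)=0$. This gives (S1). If $(w,M_2w,\dots,M_mw)$ is admissible, then $\pi(M_iw)/\pi(w)=\mu_i$ and $M_i(M_iw)=\mu_iw$. So this vector gives rise to the same maps $M_i$, which proves (S2).

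It remains to show that $\Omega$ is nonempty and that $s$ is complete along $V$. Let $L$ be the function field of the affine quadric $q=0$, and let $x=(x_1,\dots,x_m)\in V_L$ be its generic vector. The field $L$ is purely transcendental over $F(q)$. Hence $E_L$ is a field by Lemma~\ref{lem:separable}, and $\pi_L$ is anisotropic by Proposition~\ref{prop:subform}, as $\dim(q)>\dim(\pi)$. The polynomial $q$ divides neither a nonzero linear form nor the polynomial $b_\pi(v_1,v_i)$ for $i\geq2$. Therefore all $x_i$ are nonzero, and $B(x_1,x_i)\neq0$ for $i\geq 2$. Thus $x$ is admissible.

Fix $i\geq2$. We claim that $\mu_i=\pi(x_i)/\pi(x_1)$ is not a square in $E_L$. As $m\geq3$, there is an index $j\notin\{1,i\}$. Since $b_\pi$ is nondegenerate, we can choose $y=(y_1,\dots,y_m)\in V_L$ with $b_\pi(x_i,y_i)=c_j$ and $b_\pi(x_j,y_j)=c_i$, and with all other components zero. Then $b_q(x,y)=0$, so there is an $F$-derivation $D$ of $L$ sending the coordinates of $x$ to those of $y$. We have $D(\pi(x_1))=0$ and $D(\pi(x_i))=c_j$, whence $D(\mu_i)\neq0$. But the square of any element of $E_L$ is an $F$-linear combination of squares of elements of $L$, and so it is annihilated by $D$. This proves the claim.

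For every nonzero $w\in Y_L$ we now have $\pi(w)\neq0$, and $B(w,M_iw)\neq0$ for all $i\geq2$ by \eqref{eq:det} and the claim. Hence every nonzero vector of $s(x)=(S_V)_L$ is admissible. In particular, $s$ is complete along $V$.
\end{proof}

\begin{thm}\label{thm:multiples}
Let $q$ be an anisotropic quadratic form over $F$ which is not totally singular. Let $\gamma$ be a bilinear or quadratic Pfister form which factors $q$, and assume that $d=\dim(\gamma)$ is less than $\dim(q)$. Then there is a field extension $K/F$ such that, for every subform $\psi$ of $q$ of codimension $j<d$, the field $F(\psi)$ is $F$-isomorphic to a rational function field in $d-1-j$ variables over $K$.

In particular, any two subforms of $q$ of the same codimension $j<d$ define birational quadrics, and these are ruled if $j<d-1$.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:bilinearspread} or Proposition~\ref{prop:quadraticspread}, $q$ has a spread of rank $d$ which is complete along the underlying space $V$. Apply Corollary~\ref{cor:subquadric} with $U=V$ and set $K=K_V$.
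\end{proof}

\section{Pfister neighbours and half-neighbours}

We come to our main results. For a subset $I\subseteq\{1,\dots,n\}$ and elements $a_1,\dots,a_n\in F^\times$ we write $a_I=\prod_{i\in I}a_i$.

\begin{thm}\label{thm:neighbours}
Let $\pi=\pff{a_1,\dots,a_n}\otimes[1,c]$ be an anisotropic Pfister form over $F$. Let $K$ be the function field of the affine quadric
$$x_\emptyset^2+x_\emptyset+\sum_{\emptyset\neq I\subseteq\{1,\dots,n\}}a_Ix_I^2=c\,.$$
Then for every neighbour $\psi$ of $\pi$, the field $F(\psi)$ is $F$-isomorphic to a rational function field in $\dim(\psi)-2^n-1$ variables over $K$. In particular, any two neighbours of $\pi$ of equal dimension define birational quadrics.
\end{thm}
\begin{proof}
Similar forms define the same quadric, so we may assume that $\psi$ is a subform of $\pi$. Its codimension is less than $2^n$. Apply Theorem~\ref{thm:multiples} with $q=\pi$ and $\gamma=\pff{a_1,\dots,a_n}$. This gives the statement for some field $K$, which is then the function field of any subform of $\pi$ of dimension $2^n+1$.

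Let $E$ be the field attached to $\gamma$ and $(w_1,w_2)$ the standard basis for $[1,c]$. For $x\in E$ and $t\in F$ we have $\pi(x\otimes w_1+t\otimes w_2)=x^2+\lambda(x)t+ct^2$ by \eqref{eq:tensor}. This is a subform of dimension $2^n+1$. Setting $t=1$ and $x=\sum_Ix_Ie_I$ gives the stated equation.
\end{proof}

\begin{cor}\label{cor:zariski}
Let $\psi$ be a neighbour of an anisotropic quadratic Pfister form over $F$.
\begin{enumerate}[\rm(a)]
\item Let $\psi'$ be an anisotropic quadratic form over $F$ with $\dim(\psi')=\dim(\psi)$. Then $X_\psi$ and $X_{\psi'}$ are birational if and only if they are stably birational, if and only if $\psi_{F(\psi')}$ is isotropic.
\item For every subform $\psi_0$ of $\psi$ of codimension $i_1(\psi)-1$, the quadric $X_\psi$ is birational to $X_{\psi_0}\times\PP^{i_1(\psi)-1}$. In particular, $X_\psi$ is ruled if $i_1(\psi)>1$.
\end{enumerate}
\end{cor}
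\begin{proof}
Let $\psi$ be a neighbour of the Pfister form $\pi$, where $\dim(\pi)=2^{n+1}$.

(a) If the two quadrics are stably birational, then $\psi$ is isotropic over a purely transcendental extension of $F(\psi')$, and hence over $F(\psi')$. If $\psi_{F(\psi')}$ is isotropic, then so is $\pi_{F(\psi')}$. By Proposition~\ref{prop:subform}, $\psi'$ is then a neighbour of $\pi$, and Theorem~\ref{thm:neighbours} shows that the quadrics are birational. The remaining implication is trivial.

(b) Over $F(\psi)$, the form $\pi$ is hyperbolic, so it has a totally isotropic subspace of dimension $2^n$. Hence $i_1(\psi)\geq\dim(\psi)-2^n$. By Proposition~\ref{prop:separation}, the $2^n$-dimensional subforms of $\psi$ remain anisotropic over $F(\psi)$, so equality holds. Thus $\psi_0$ is a neighbour of $\pi$ of dimension $2^n+1$, and Theorem~\ref{thm:neighbours} applies.
\end{proof}

Two anisotropic nonsingular forms $\alpha$ and $\beta$ of equal dimension are \emph{half-neighbours} if $\alpha\perp a\beta$ is similar to a Pfister form for some $a\in F^\times$. If this sum is isotropic, then it is hyperbolic and $\alpha$ is similar to $\beta$. Hence part (a) of the next statement shows that half-neighbours always define birational quadrics.

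\begin{thm}\label{thm:half}
Let $(V,\pi)$ be an anisotropic form over $F$ which is similar to a quadratic Pfister form of dimension $2N\geq4$. Let $U\subseteq V$ be a subspace of dimension $N$, and let $\alpha=\pi|_U$ and $\beta=\pi|_{U^\perp}$.
\begin{enumerate}[\rm(a)]
\item The quadrics $X_\alpha$ and $X_\beta$ are birational.
\item Assume that $\alpha$ is nonsingular and becomes hyperbolic over $F(\vf_0)$, where $\vf_0$ is an anisotropic bilinear Pfister form with $\dim(\vf_0)\geq2$. Then a subform of $\alpha$ and a subform of $\beta$ of the same codimension $j<\dim(\vf_0)$ define birational quadrics.
\end{enumerate}
\end{thm}
\begin{proof}
(a) If $\alpha$ or $\beta$ is totally singular, then $U=U^\perp$ and there is nothing to prove. Assume that neither of them is. Write $\pi=\vf\otimes\rho$ for a bilinear Pfister form $\vf$ and a $2$-dimensional form $\rho$, and consider the spread given by Proposition~\ref{prop:bilinearspread}. It has rank $N$ and is complete along both $U$ and $U^\perp$.

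Write $K=K_U$ and $S=S_U$. As $S$ is totally isotropic of dimension $N$, we have $S^\perp=S$. Hence $S\cap U^\perp_K=(S+U_K)^\perp$, and therefore
$$\dim(S\cap U^\perp_K)=2N-\dim(S+U_K)=\dim(S\cap U_K)\,.$$
Denote this number by $k$. It is positive by Proposition~\ref{prop:fibre}. By Lemma~\ref{lem:closure}, $z_U$ lies in the closure of $z_{U^\perp}$. The same holds with $U$ and $U^\perp$ interchanged, so $z_U=z_{U^\perp}$. By Proposition~\ref{prop:fibre}, both $F(\alpha)$ and $F(\beta)$ are rational function fields in $k-1$ variables over $K$.

(b) We have $\pi=\alpha\perp\beta$. Over $F(\vf_0)$, the form $\pi$ is isotropic and hence hyperbolic, so $\beta$ is hyperbolic there too. By Proposition~\ref{prop:kernel}, $\vf_0$ factors both $\alpha$ and $\beta$. Let $E_0$ be the field attached to $\vf_0$. By Proposition~\ref{prop:action}, $(V,\pi)$ has the structure of an $E_0$-form in which $U$ is an $E_0$-subspace.

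By Proposition~\ref{prop:enlarge}, we have $\pi\simeq\vf\otimes\rho$ for a $2$-dimensional form $(W,\rho)$ and a bilinear Pfister form $\vf$ whose attached field $E$ contains $E_0$. By Lemma~\ref{lem:unique}, we may choose the isometry $V\to E\otimes_FW$ to be $E_0$-linear. We carry out the proof of (a) with this identification. The space $S$ is stable under $E_K$, as this holds after extending scalars to $F(\alpha)$. Hence $S\cap U_K$ is a nonzero vector space over $(E_0)_K$, which is a field by Lemma~\ref{lem:separable}. It follows that $k\geq\dim(\vf_0)>j$. Applying Corollary~\ref{cor:subquadric} to $U$ and to $U^\perp$, we find that the function fields of both subforms are rational function fields in $k-1-j$ variables over $K$.
\end{proof}

We finish with two examples. The first shows that the bound on the codimension in Theorem~\ref{thm:multiples} cannot be improved. The second explains why the method is confined to characteristic two.

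\begin{ex}\label{ex:sharp}
Let $\pi=\vf\otimes[1,c]$ be anisotropic, where $\vf$ is a bilinear Pfister form of dimension $d\geq2$ with attached field $E$. The quadratic form $x\mapsto\vf(x,x)$ is a subform of $\pi$ of codimension $d$. It is isotropic over $F(\vf)$, so $E_{F(\vf)}$ contains a nonzero element of square zero. On the other hand, $\pi$ has a subform $\psi$ of codimension $d$ which is not totally singular, and $E_{F(\psi)}$ is a field by Lemma~\ref{lem:separable}. Hence $F(\vf)$ and $F(\psi)$ are not $F$-isomorphic.
\end{ex}

\begin{ex}\label{ex:hurwitz}
For an anisotropic Pfister form $\pi$ of dimension $2^m$, Proposition~\ref{prop:action} provides a bilinear map $(e,v)\mapsto ev$ with $\pi(ev)=\vf(e,e)\pi(v)$, where $\dim(\vf)=2^{m-1}$. Suppose that nonsingular forms of these dimensions admit such a map over a field of characteristic different from two. Write $m=4a+b$ with $0\leq b\leq3$. The Hurwitz--Radon Theorem (see \cite[Chapters 1 and 2]{Shapiro}) then gives $2^{m-1}\leq 8a+2^b$, which fails for every $m\geq5$. Thus Proposition~\ref{prop:action} has no analogue in characteristic different from two for Pfister forms of dimension at least $32$.
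\end{ex}

\begin{thebibliography}{99}

\bibitem{AhmadOhm} H.~Ahmad and J.~Ohm. Function fields of Pfister neighbors. \emph{J. Algebra} 178 (1995), 653--664.

\bibitem{BD} K.J.~Becher and A.~Dolphin. Totally decomposable quadratic pairs. \emph{Math. Z.} 284 (2016), 117--129.

\bibitem{Dolphin} A.~Dolphin. Orthogonal Pfister involutions in characteristic two. \emph{J. Pure Appl. Algebra} 218 (2014), 1900--1915.

\bibitem{Dye} R.H.~Dye. Partitions and their stabilizers for line complexes and quadrics. \emph{Ann. Mat. Pura Appl.} 114 (1977), 173--194.

\bibitem{EKM} R.~Elman, N.~Karpenko and A.~Merkurjev. \emph{The algebraic and geometric theory of quadratic forms}. Amer. Math. Soc. Colloq. Publ. 56, Providence, RI, 2008.

\bibitem{HL} D.W.~Hoffmann and A.~Laghribi. Isotropy of quadratic forms over the function field of a quadric in characteristic 2. \emph{J. Algebra} 295 (2006), 362--386.

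\bibitem{Knebusch1} M.~Knebusch. Generic splitting of quadratic forms, I. \emph{Proc. London Math. Soc.} 33 (1976), 65--93.

\bibitem{Knebusch2} M.~Knebusch. Generic splitting of quadratic forms, II. \emph{Proc. London Math. Soc.} 34 (1977), 1--31.

\bibitem{MN} M.G.~Mahmoudi and A.-H.~Nokhodkar. On totally decomposable algebras with involution in characteristic two. \emph{J. Algebra} 451 (2016), 208--231.

\bibitem{Ohm} J.~Ohm. The Zariski problem for function fields of quadratic forms. \emph{Proc. Amer. Math. Soc.} 124 (1996), 1679--1685.

\bibitem{Roussey} S.~Roussey. \emph{Isotropie, corps de fonctions et \'equivalences birationnelles des formes quadratiques}. Thesis, Universit\'e de Franche-Comt\'e, 2005.

\bibitem{Scully} S.~Scully. Rational maps between quasilinear hypersurfaces. \emph{Compos. Math.} 149 (2013), 333--355. Numbering as in arXiv:1111.3869.

\bibitem{Shapiro} D.B.~Shapiro. \emph{Compositions of quadratic forms}. De Gruyter Exp. Math. 33, Berlin, 2000.

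\bibitem{Totaro07} B.~Totaro. The automorphism group of an affine quadric. \emph{Math. Proc. Cambridge Philos. Soc.} 143 (2007), 1--8.

\bibitem{Totaro08} B.~Totaro. Birational geometry of quadrics in characteristic 2. \emph{J. Algebraic Geom.} 17 (2008), 577--597.

\bibitem{Totaro09} B.~Totaro. Birational geometry of quadrics. \emph{Bull. Soc. Math. France} 137 (2009), 253--276.

\end{thebibliography}

\end{document}
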